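\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{subl}[theorem]{Sublemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ch}{\operatorname{ch}}
\newcommand{\sh}{\operatorname{sh}}
\renewcommand{\th}{\operatorname{th}}
\newcommand{\cth}{\operatorname{cth}}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\P}{\operatorname{\mathsf P}}
\newcommand{\E}{\operatorname{\mathsf E}}
\newcommand{\tP}{\operatorname{\tilde{\mathsf P}}}
\newcommand{\tE}{\operatorname{\tilde{\mathsf E}}}
\newcommand{\G}{\overline\Phi}
\newcommand{\vp}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\im}{\mathrm i}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The exact bound on large Rademacher tails}
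\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For all large enough $x$, the tail probability $\P(S_n\ge x)$ of a normalized Rademacher sum is shown to be maximized by equal coefficients. Thus Edelman's conjecture, which is known to fail for some $x$, is eventually true. The maximum is the standard normal tail times $\exp\{3/x^2+6/x^4+O(x^{-5})\}$. An explicit bound, with the factor $\exp\{3/(x^2-9)\}$, is given for all $x>3$. It replaces the relative error $O(1/x)$ in Pinelis's bound by one of the optimal order, with the optimal leading constant.
\end{abstract}

\tableofcontents

\section{Introduction, summary, and discussion}

Consider independent random signs $\vp_1,\vp_2,\dots$, each equal to $\pm1$ with probability $\frac12$, and the normalized Rademacher sums
\[
S_n:=a_1\vp_1+\dots+a_n\vp_n,\qquad a_1^2+\dots+a_n^2=1 .
\]
Put $T_N:=\vp_1+\dots+\vp_N$. Write $Z$ for a standard normal random variable, $\varphi$ for its density, and $\G(x):=\P(Z\ge x)$. The best possible bound on the tails of $S_n$, and its counterpart for equal coefficients, are
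\[
M(x):=\sup_{n,\,a_1,\dots,a_n}\P(S_n\ge x),\qquad
M^=(x):=\sup_{N\ge1}\P(T_N\ge x\sqrt N).
\]
By the central limit theorem, $\G\le M^=\le M$.

Hoeffding's inequality \cite{hoeff} gives $M(x)\le e^{-x^2/2}$ for $x\ge0$. Following work of Eaton \cite{eaton}, Pinelis \cite{pin94} proved that $M/\G$ is bounded. After further contributions, including \cite{BGH,pin07}, Bentkus and Dzindzalieta \cite{BD} found the best constant: for all real $x$,
\begin{equation}\label{eq:BD}
M(x)\le c_*\G(x),\qquad c_*:=\frac1{4\G(\sqrt2)}=3.178\ldots.
\end{equation}
Efron \cite{efron} had conjectured that there is a bound which behaves like $\G(x)$ itself. This was confirmed by Pinelis \cite{pin12}, who showed that for $x>0$
\begin{equation}\label{eq:pin}
M(x)\le Q(x):=\G(x)+\frac{C_0\varphi(x)}{9+x^2}<\G(x)\Big(1+\frac{C_0}x\Big),\qquad C_0=14.10\ldots.
\end{equation}
To our knowledge, \eqref{eq:pin} has remained the best bound for large $x$.

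As for the exact value of $M(x)$, a conjecture attributed to Edelman (see \cite{pin12,pin15}) stated that $M=M^=$. Zhubr \cite{zhubr} disproved a version with the number of summands bounded. Pinelis \cite{pin15} then disproved the conjecture itself, at $x=\sqrt{37/5}$ and at two smaller points, and asked whether two distinct nonzero values of the coefficients always suffice. Keller and Klein \cite{KK}, in proving Tomaszewski's conjecture, showed that $M=\frac14$ on $(1,\sqrt2\,]$. Their Problem~9.1 asks for the maximal tail function on the whole line. A mid-quantile variant is the subject of the preprint \cite{edelman}, which is not used here.

Our first result is an explicit improvement of \eqref{eq:pin}.

\begin{theorem}\label{th:explicit}
For all $x>3$,
\begin{equation}\label{eq:main}
\P(S_n\ge x)\le\G(x)\exp\frac3{x^2-9}.
\end{equation}
Moreover, $\P(S_n\ge x)\le\G(x)(1+26/x^2)$ for all $x>0$.
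\end{theorem}

The bound \eqref{eq:main} is smaller than both \eqref{eq:BD} and \eqref{eq:pin} for $x\ge\sqrt{12}$. Indeed, the exponential factor is then at most $\min\big(e,1+6/(x^2-9)\big)$, while $\varphi(x)>x\G(x)$. At $x=5$ and $x=10$ this factor is about $1.21$ and $1.03$, whereas $Q/\G$ is about $3.15$ and $2.31$.

The main result identifies the best possible bound, and the extremal events, for all large $x$.

\begin{theorem}\label{th:exact}
There is an absolute constant $x_0$ such that for all $x\ge x_0$
\[
M(x)=\max_{N\ge1}\P\Big(\frac{\vp_1+\dots+\vp_N}{\sqrt N}\ge x\Big).
\]
If $x\ge x_0$, all $a_i\ge0$, and $\P(S_n\ge x)=M(x)$, then for some nonempty $I\subseteq\{1,\dots,n\}$
\begin{equation}\label{eq:event}
\{S_n\ge x\}=\Big\{\sum_{i\in I}\vp_i\ge x\sqrt{|I|}\Big\}.
\end{equation}
\end{theorem}

In geometric terms: among all half-spaces at a given large distance from the center of a cube, in any dimension, the largest proportion of vertices is captured by one that cuts out a Hamming ball in some of the coordinates. This settles the above questions of \cite{pin15,KK} for large $x$.

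\begin{theorem}\label{th:asymp}
As $x\to\infty$,
\[
\ln\frac{M(x)}{\G(x)}=\frac3{x^2}+\frac6{x^4}+O(x^{-5}),
\]
and every maximizing $N$ in Theorem~\ref{th:exact} satisfies $N\sim x^6/36$.
\end{theorem}

The origin of these constants is simple. If $x\sqrt N$ is an atom of $T_N$, then the logarithm of $\P(T_N\ge x\sqrt N)/\G(x)$ is close to $x/\sqrt N-x^4/(12N)$. The first term is a gain due to the lattice, and the second is a loss due to the fourth cumulant. The maximum, $3/x^2$, occurs at $N=x^6/36$.

\begin{remark}
By Theorem~\ref{th:asymp}, the constant $3$ in \eqref{eq:main} is the best possible, and $9$ cannot be replaced by a number less than $2$. The constants $9$ and $26$ have not been optimized; the sum $T_5/\sqrt5$ shows that $26$ cannot be replaced by $7.3$. By \cite{pin15}, the restriction $x\ge x_0$ in Theorem~\ref{th:exact} cannot be dropped. Our proof uses compactness and gives no numerical value of $x_0$.
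\end{remark}

Suppose that the joint law of $X_1,\dots,X_n$ is invariant under all changes of signs. As observed by Efron \cite{efron}, the self-normalized sum $V_n:=\sum X_i/(\sum X_i^2)^{1/2}$, which is a monotone function of Student's statistic, is then distributed as a mixture of sums $S_n$ (and of $0$, with the convention $0/0:=0$). This gives

\begin{corollary}
Theorem~\ref{th:explicit} holds for $V_n$. For $x\ge x_0$, the maximum of $\P(V_n\ge x)$ over all $n$ and all such joint laws is $M^=(x)$.
\end{corollary}

Several ideas are borrowed. The exponential tilt, with a parameter that does not depend on the coefficients, and the use of Jensen's inequality to reduce the number of parameters come from \cite{pin12}. In place of the Berry--Esseen inequality and the induction used there, we apply the band-limited majorant of Graham and Vaaler \cite{GV}. This is a tilted form of Prawitz's smoothing method \cite{prawitz}, which was applied to Rademacher sums in \cite{KK}. The passage from a large characteristic function to arithmetic structure is standard in Littlewood--Offord theory \cite{halasz,RV}, and the last step of our proof is a Paley--Zygmund argument in the spirit of \cite{MS}. A result of the same ``eventually exact'' kind for the Berry--Esseen constant was recently obtained by He and Cheng \cite{HC}.

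\section{Proofs of the theorems: outline}\label{sec:outline}

Here the theorems are deduced from a series of lemmas, which are proved in Sections~\ref{sec:lemmas}--\ref{sec:last}. Symbols introduced inside a proof are local to it. We write $\ch,\sh,\th,\cth$ for the hyperbolic functions and $\im$ for the imaginary unit. Without loss of generality, $x>0$ and all $a_i\ge0$.

Define $\la>1$ by $\la-1/\la=x$, and put
\[
y:=\la^2,\qquad u_i:=\la a_i,\qquad f(z):=\E e^{zS_n}=\prod_i\ch(za_i).
\]
Note that $x^2=y-2+1/y$. The coefficients will enter the estimates through one number $v>0$, defined by
\begin{equation}\label{eq:v}
\th^2v=\sum_ia_i^2\th^2u_i .
\end{equation}
Also let
\[
\alpha:=\frac v\la,\qquad
\psi(v):=\frac{v^2}{12+3.2v^2},\qquad
F(t):=\sum_i\frac{\sin^2(a_it)}{\ch^2u_i}.
\]
If there are $N$ coefficients, all equal, then $\alpha=1/\sqrt N$.

\begin{lemma}\label{lem:jensen}
One has $f(\la)\le e^{y/2-y\psi(v)}$, and
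\[
F(t)\ge\frac{\sin^2(\alpha t)}{\alpha^2\ch^2v}\qquad\text{for }|t|\le\pi/\alpha .
\]
\end{lemma}

\begin{lemma}\label{lem:smooth}
For each $w>0$ there is an even function $K_w\ge0$ on $[-1,1]$ such that, with $\gamma:=w/\la$,
\begin{equation}\label{eq:smooth}
\P(S_n\ge x)\le e^{-\la x}f(\la)\int_{-1}^1K_w(\xi)\,e^{-F(\pi\xi/\gamma)/2}\,d\xi .
\end{equation}
It satisfies $K_w\le e^w/2$ on $[\frac12,1]$ and, with $\beta(w):=2w/(e^{2w}-1)<1$,
\begin{equation}\label{eq:K}
K_w(\xi)+K_w(1-\xi)\le\frac{\exp\{w+\frac1\pi\beta(w)\sin^2\pi\xi\}}{2\sqrt{\sh^2w+\sin^2\pi\xi}}\qquad(0<\xi<1).
\end{equation}
\end{lemma}

Let $A:=\E(y+Z^2)^{-1/2}$. By Jensen's inequality, $A\ge(y+1)^{-1/2}$.

\begin{lemma}\label{lem:gauss}
If $y\ge2$, then $e^{y/2-\la x}A\le\sqrt{2\pi}\,e^{1/y^3}\,\G(x)$.
\end{lemma}

Next, introduce
\begin{align*}
R&:=\ln\frac{\P(S_n\ge x)}{\G(x)}-\frac1{y^3},\\
\Gamma(v)&:=\ln(1+v^2/3)+0.027v^2+\min\big(0.2,\ 0.143v^2\ch^2v\big).
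\end{align*}

\begin{lemma}\label{lem:R}
Let $y\ge13.5$. Then
\begin{align}
R&\le\tfrac12\ln\big(2\pi(y+1)\big)-y\psi(v),\label{eq:R1}\\
R&\le v+\Gamma(v)-y\psi(v)\qquad\text{if }v\le\tfrac32.\label{eq:R2}
\end{align}
\end{lemma}

\begin{lemma}\label{lem:num}
If $0<v\le\frac32$, then $v+\Gamma(v)\le2\sqrt{3\psi(v)}+10.8\,\psi(v)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
For $9<x^2\le11.59$, \eqref{eq:main} follows from \eqref{eq:BD}, because $e^{3/2.59}>3.18$. Let $x^2>11.59$, so that $y>13.5$. We claim that for some $p>0$
\[
R\le2\sqrt{3p}-(y-10.8)p .
\]
If $v\le\frac32$, this holds with $p=\psi(v)$, by \eqref{eq:R2} and Lemma~\ref{lem:num}. If $v>\frac32$, then $\psi(v)>0.117$, and \eqref{eq:R1} and the concavity of the logarithm give
\[
R\le\tfrac12\ln(34\pi)+\tfrac{y-16}{34}-0.117y\le1.87-0.087y .
\]
So in this case $p=0.087$ will do.

Maximizing in $p$, we get $R\le3/(y-10.8)$. Now \eqref{eq:main} follows, since
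\[
\frac3{x^2-9}\ge\frac3{y-10.9}\ge\frac3{y-10.8}+\frac{0.3}{y^2}\ge\frac3{y-10.8}+\frac1{y^3}.
\]
The second assertion follows from \eqref{eq:BD} if $x^2\le11.9$. Otherwise it follows from \eqref{eq:main} and the inequality $e^r\le1+2r$ on $[0,1.1]$.
\end{proof}

\begin{center}*****\end{center}

We turn to the other two theorems. From now on $x\to\infty$. The letters $c,C$ denote positive constants, possibly different at each occurrence, and assertions are meant for large enough $x$. Two facts about equal coefficients are needed.

\begin{lemma}\label{lem:binom}
If $N\asymp x^6$, $k\equiv N\pmod2$, and $d:=k-x\sqrt N=O(1)$, then
\[
\ln\frac{\P(T_N\ge k)}{\G(x)}=\frac{(1-d)(x+1/x)}{\sqrt N}-\frac{x^4}{12N}+O(x^{-6}).
\]
\end{lemma}

\begin{lemma}\label{lem:lower}
One has $\ln\big(M^=(x)/\G(x)\big)\ge3/x^2+6/x^4-O(x^{-5})$.
\end{lemma}

Call a sequence of pairs $(x,S_n)$ \emph{extremal} if $x\to\infty$, all $a_i\ge0$, and
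\begin{equation}\label{eq:extremal}
\P(S_n\ge x)\ge M^=(x).
\end{equation}
The index of the sequence is suppressed, and constants may depend on the sequence. The first step is to show that the coefficients are close to a lattice.

\begin{lemma}\label{lem:lattice}
Along an extremal sequence, $\alpha\sim6/x^3$. Moreover, $a_i=h(m_i+\de_i)$ for some $h>0$, nonnegative integers $m_i$, and reals $\de_i$ such that
\begin{equation}\label{eq:lattice}
\begin{gathered}
N:=\sum m_i^2\asymp x^6,\qquad\sum m_i^4\le\tfrac54N,\qquad\sum m_i\de_i=0,\\
\sigma^2:=\sum\de_i^2=O(1),\qquad\max|\de_i|\le\tfrac23 .
\end{gathered}
\end{equation}
\end{lemma}

Put $L:=\sum m_i\vp_i$ and $D:=\sum\de_i\vp_i$, so that $S_n=h(L+D)$ and $L\equiv N\pmod2$. Let $k$ be an integer of the parity of $N$ nearest to $x/h$, and let $\eta:=k-x/h\in[-1,1]$. Since $h^{-2}=N+\sigma^2$,
\begin{equation}\label{eq:xh}
0\le x/h-x\sqrt N=O(x^{-2}).
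\end{equation}
Consider the events
\[
G:=\{L<k,\ S_n\ge x\},\qquad B:=\{L=k,\ S_n<x\}=\{L=k,\ D<-\eta\}.
\]
Clearly,
\begin{equation}\label{eq:GB}
\P(S_n\ge x)\le\P(L\ge k)+\P(G)-\P(B).
\end{equation}

\begin{lemma}\label{lem:rigid}
Every extremal sequence has a subsequence along which all $m_i\in\{0,1\}$, $\sigma=O(x^{-2})$, and $0\le\eta=O(x^{-2})$.
\end{lemma}

The event $G$ is then extremely unlikely, but an exact result requires more than that.

\begin{lemma}\label{lem:last}
Along such a subsequence, $\P(B)>\P(G)$ whenever $G\ne\emptyset$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:exact}]
For large $x$ the supremum defining $M^=(x)$ is attained, because $\P(T_N\ge x\sqrt N)\to\G(x)<M^=(x)$ as $N\to\infty$. Also, \eqref{eq:event} implies $\P(S_n\ge x)\le M^=(x)$. So it suffices to show that \eqref{eq:extremal} implies \eqref{eq:event} for all large $x$.

If not, there is an extremal sequence along which \eqref{eq:event} fails for every $I$. Pass to the subsequence of Lemma~\ref{lem:rigid}, and let $I:=\{i\colon m_i=1\}$. Then $|I|=N$ and $L=\sum_{i\in I}\vp_i$. By \eqref{eq:xh}, $0\le k-x\sqrt N<2$. Hence $\{L\ge k\}=\{L\ge x\sqrt N\}$, and
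\[
\P(L\ge k)\le M^=(x)\le\P(S_n\ge x).
\]
By \eqref{eq:GB} and Lemma~\ref{lem:last}, this forces $G=\emptyset$, that is, $\{S_n\ge x\}\subseteq\{L\ge k\}$. By the last display the two events coincide. This is \eqref{eq:event}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:asymp}]
If $N$ attains $M^=(x)$, then the sums $T_N/\sqrt N$ satisfy \eqref{eq:extremal} and have $\alpha=1/\sqrt N$. So $N\sim x^6/36$ by Lemma~\ref{lem:lattice}. Lemma~\ref{lem:binom}, with $0\le d<2$, now gives
\[
\ln\frac{M^=(x)}{\G(x)}\le\max_{a>0}\Big(a(x+1/x)-\frac{x^4a^2}{12}\Big)+O(x^{-6})=\frac3{x^2}+\frac6{x^4}+O(x^{-6}).
\]
It remains to use Lemma~\ref{lem:lower} and Theorem~\ref{th:exact}.
\end{proof}

\section{Proofs of Lemmas~\ref{lem:jensen}--\ref{lem:lower}}\label{sec:lemmas}

We shall use the expansion $u\cth u=1+\sum_{j\ge1}2u^2/(u^2+j^2\pi^2)$. It shows that the derivative of $u\cth u$ in $u^2$ is at most $\frac13$; in particular, $u\cth u\le1+u^2/3$.

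\begin{proof}[Proof of Lemma~\ref{lem:jensen}]
By Taylor's formula,
\[
\psi_*(u):=\frac12-\frac{\ln\ch u}{u^2}=\int_0^1(1-p)\th^2(pu)\,dp .
\]
For $0<p<1$, the derivative of $\th^2(pu)$ with respect to $\th^2u$ is
\[
p\,\frac{\th pu}{\th u}\,\frac{\ch^2u}{\ch^2pu},
\]
and both ratios increase in $u>0$. So $\psi_*(u)$ is a convex function of $\th^2u$. By \eqref{eq:v} and Jensen's inequality,
\[
\ln f(\la)=\tfrac y2-y\sum a_i^2\psi_*(u_i)\le\tfrac y2-y\psi_*(v).
\]

The inequality $\psi_*\ge\psi$ is a Pad\'e bound used in \cite{pin12}; here is a proof. The product formula for $\ch$ and the identity $\ln(1+r)=r-r^2\int_0^1p(1+pr)^{-1}dp$ show that $\psi_*(v)/v^2=\int(1+rv^2)^{-1}\nu(dr)$ for a positive measure $\nu$ on $[0,4/\pi^2]$. Since $\psi_*(v)/v^2=\frac1{12}-\frac{v^2}{45}+\cdots$, the measure $12\nu$ is a probability measure with mean $\frac4{15}$. Jensen's inequality gives $\psi_*\ge\psi$.

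For the second assertion, let $w_i:=a_i^2\ch^2v/\ch^2u_i$, so that $\sum w_i=1$. The derivative of $u^2/\ch^2u$ with respect to $\th^2u$ is $u\cth u-u^2$, which decreases. So Jensen's inequality gives $\sum a_i^2u_i^2/\ch^2u_i\le v^2/\ch^2v$, that is, $\sum w_ia_i^2\le\alpha^2$.

The function $g(r):=\prod_{j\ge1}\big(1-r/(j\pi)^2\big)_+^2$ is convex and nonincreasing on $[0,\infty)$, as a product of nonnegative functions with these properties. Also $\sin^2s\ge s^2g(s^2)$, with equality for $|s|\le\pi$. Hence, for $|t|\le\pi/\alpha$,
\[
F(t)\ch^2v\ge t^2\sum w_i\,g(a_i^2t^2)\ge t^2g(\alpha^2t^2)=\frac{\sin^2\alpha t}{\alpha^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
Let $\mu:=2w$. The majorant of \cite{GV} is the entire function
\[
H(s):=\frac{\sin^2\pi s}{\pi^2}\,\Sigma(s),\qquad
\Sigma(s):=\sum_{j\ge0}e^{-\mu j}\Big(\frac1{(s-j)^2}-\frac\mu{s-j}+\frac\mu s\Big).
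\]
For completeness, let us check that $H(s)\ge e^{-\mu s}\mathbf 1\{s\ge0\}$ for real $s$. The function $\Psi(t):=t/(1-e^{-t})$ increases on the real line. For $s<0$, termwise integration gives
\[
\Sigma(s)=\int_0^\infty e^{ts}\big(\Psi(\mu+t)-\Psi(\mu)\big)\,dt\ge0 .
\]
For $-1<s<0$ one has $\int_{-\infty}^\infty e^{ts}\Psi(t)\,dt=\sum_{j\in\mathbb Z}(s-j)^{-2}=\pi^2/\sin^2\pi s$, and therefore
\[
\Sigma(s)-\frac{\pi^2e^{-\mu s}}{\sin^2\pi s}=\frac{\Psi(\mu)}s-\int_0^\infty e^{-ts}\Psi(\mu-t)\,dt .
\]
By analytic continuation this holds for $s>0$ as well. There the right-hand side equals $\int_0^\infty e^{-ts}\big(\Psi(\mu)-\Psi(\mu-t)\big)dt\ge0$, as required.

The functions $\sin^2\pi s/(\pi s)^2$ and $\sin^2\pi s/(\pi^2s)$ are the integrals over $[-1,1]$ of $e^{2\pi\im\xi s}$ against $1-|\xi|$ and $\sgn\xi/(2\pi\im)$, respectively. Thus $H(s)=\int_{-1}^1m(\xi)e^{2\pi\im\xi s}d\xi$, where
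\[
m(\xi):=\frac{1-|\xi|}{1-z}+\frac{\mu\sgn\xi}{2\pi\im}\Big(\frac1{1-e^{-\mu}}-\frac1{1-z}\Big),\qquad z:=e^{-\mu-2\pi\im\xi}.
\]
Put $K_w:=|m|$. Now \eqref{eq:smooth} follows from
\[
\mathbf 1\{S_n\ge x\}\le e^{\la(S_n-x)}H\Big(\frac{S_n-x}{2\gamma}\Big)
\]
and $|f(\la+\im t)|^2=\prod(\ch^2u_i-\sin^2a_it)\le f(\la)^2e^{-F(t)}$.

For $0<\xi<1$, with $\beta=\beta(w)$, we have $|1-z|=2e^{-w}(\sh^2w+\sin^2\pi\xi)^{1/2}$ and
\[
(1-z)m(\xi)=1-\xi+\tfrac\beta\pi e^{-\pi\im\xi}\sin\pi\xi=p-\im q,
\]
where $p:=1-\xi+\frac\beta{2\pi}\sin2\pi\xi\in[0,1]$ and $q:=\frac\beta\pi\sin^2\pi\xi$. Replacing $\xi$ by $1-\xi$ replaces $p$ by $1-p$ and preserves $q$ and $|1-z|$. By convexity in $p$,
\[
\sqrt{p^2+q^2}+\sqrt{(1-p)^2+q^2}\le q+\sqrt{1+q^2}\le e^q,
\]
which gives \eqref{eq:K}. Finally, for $\xi\ge\frac12$ one has $|p-\im q|\le2(1-\xi)$ and $|1-z|\ge4e^{-w}(1-\xi)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gauss}]
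Invert the Laplace transform along the line $\operatorname{Re}z=\la$. Since $\la-x=1/\la$, this gives
\[
\sqrt{2\pi}\,e^{\la x-y/2}\,\G(x)=\E\frac{e^{\im Z/\la}}{\la+\im Z}=\E\frac{\cos\big(Z/\la-\arctan(Z/\la)\big)}{\sqrt{y+Z^2}}.
\]
The cosine is at least $1-Z^6/(18y^3)$. By Chebyshev's association inequality, $\E Z^6(y+Z^2)^{-1/2}\le15A$. So the right-hand side is at least $A\big(1-\frac5{6y^3}\big)\ge Ae^{-1/y^3}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:R}]
Inequality \eqref{eq:R1} follows from $\P(S_n\ge x)\le e^{-\la x}f(\la)$ and Lemmas~\ref{lem:jensen} and~\ref{lem:gauss}.

Let $v\le\frac32$. Then $v^2/3\le\th v$ by concavity, and so
\[
\beta(v)\ch^2v=\frac{v\cth v}{1+\th v}\le1 .
\]
Put
\[
y_1:=y-\frac{2v^2}\pi\ge12,\qquad\kappa:=\frac{y_1}{v^2\ch^2v},\qquad y_2:=\kappa\sh^2v\le y .
\]
Apply Lemma~\ref{lem:smooth} with $w=v$, bound $F$ by Lemma~\ref{lem:jensen}, and combine the points $\xi$ and $1-\xi$ by \eqref{eq:K}. The result is $\P(S_n\ge x)\le e^{-\la x}f(\la)e^vJ$, where
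\[
J:=\frac1\pi\int_0^{\pi/2}\frac{e^{-\kappa\sin^2\phi/2}}{\sqrt{\sh^2v+\sin^2\phi}}\,d\phi .
\]
Hence $R\le v-y\psi(v)+\ln(\sqrt{2\pi}J/A)$. We bound $J$ in two ways.

First, $\arcsin\min(r,1)\le r+(\frac\pi2-1)r^3$ for $r\ge0$. So, for every nonincreasing $g\ge0$,
\[
\int_0^{\pi/2}g(\sin\phi)\,d\phi\le\int_0^\infty g(r)(1+1.713r^2)\,dr .
\]
Together with the association inequality, this yields
\[
\sqrt{2\pi}J\le\E\frac{1+1.713Z^2/\kappa}{\sqrt{y_2+Z^2}}\le\Big(1+\frac{1.713}\kappa\Big)\sqrt{\frac y{y_2}}\;A ,
\]
and here $1.713/\kappa\le0.143v^2\ch^2v$.

Second, the modified Bessel function $I_0$ satisfies $\max_{r>0}\sqrt r\,e^{-r}I_0(r)=0.4688\ldots$; see \cite[Theorem~1]{BCV}. Therefore
\[
J\le\frac{e^{-\kappa/4}I_0(\kappa/4)}{2\sh v}\le\frac{0.469}{\sqrt{y_2}},
\]
and so
\[
\sqrt{2\pi}J\le0.469\sqrt{2\pi(1+1/y)}\,\sqrt{\frac y{y_2}}\;A\le e^{0.2}\sqrt{\frac y{y_2}}\;A .
\]
To obtain \eqref{eq:R2}, it remains to note that
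\[
\tfrac12\ln\frac y{y_2}=\ln(v\cth v)+\tfrac12\ln\Big(1+\frac{2v^2}{\pi y_1}\Big)\le\ln(1+v^2/3)+0.027v^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:num}]
Let $\psi=\psi(v)$ and $\rho:=\sqrt{1+4v^2/15}\le\sqrt{1.6}$. Then
\[
\frac{v-2\sqrt{3\psi}}\psi=\frac{3.2v\rho}{1+\rho}\le1.8v .
\]
Since $\ln(1+r)\le r/\sqrt{1+r}$ for $r\ge0$,
\[
\frac{\ln(1+v^2/3)+0.027v^2}\psi\le b(v):=(12+3.2v^2)\Big(\frac1{\sqrt{9+3v^2}}+0.027\Big).
\]
The function $b$ increases, with $b(0.9)<4.72$ and $b(1.5)<5.36$.

For $v\le0.9$ we have $0.143v^2\ch^2v/\psi\le0.143\cdot2.054\cdot14.592<4.29$, and $1.62+4.72+4.29<10.8$.

For $0.9\le v\le1.5$, the function $1.8v+0.2/\psi=1.8v+0.64+2.4/v^2$ is convex and is less than $5.23$ at both endpoints. Finally, $5.23+5.36<10.8$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:binom}]
Let $a:=N^{-1/2}\asymp x^{-3}$ and $z:=ka=x+ad$. For integers $j\ge0$ with $s:=2aj\le1$, Stirling's formula gives
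\begin{align*}
\P(T_N=k+2j)&=2a\varphi(z+s)\exp\Big\{\frac{a^2(z+s)^2}2-\frac{a^2(z+s)^4}{12}+O(x^{-6})\Big\}\\
&=2a\varphi(z+s)\,e^{a^2z^2/2-a^2z^4/12}\Big(1-\frac{a^2z^3s}3+O\Big(\frac{1+x^2s^2}{x^6}\Big)\Big).
\end{align*}
The values $s>1$ contribute $O(x^{-6}\G(z))$, by Hoeffding's inequality.

With respect to the weights $\varphi(z+s)=\varphi(z)e^{-zs}(1+O(s^2))$, the mean of $s$ is $(1+O(x^{-2}))/z$, and the mean of $s^2$ is $O(x^{-2})$. By the Euler--Maclaurin formula and the relation $\varphi(z)/\G(z)=z+1/z+O(z^{-3})$,
\[
\ln\frac{\sum_{j\ge0}2a\varphi(z+2aj)}{\G(z)}=\ln\Big(1+a\big(z+\tfrac1z\big)+\frac{a^2z^2}3+O(x^{-6})\Big).
\]
This equals $a(z+1/z)-a^2z^2/6+O(x^{-6})$. The terms in $a^2z^2$ cancel, since $\frac12-\frac13-\frac16=0$, and we get
\[
\ln\frac{\P(T_N\ge k)}{\G(z)}=a(z+1/z)-\frac{a^2z^4}{12}+O(x^{-6}).
\]
On the right, $z$ may be replaced by $x$ within the error term. It remains to use $\ln\G(z)=\ln\G(x)-ad(x+1/x)+O(x^{-6})$.
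\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $g(k):=k^2/x^2-k$. The increments $g(k+1)-g(k)$ grow in steps of $2/x^2$. So there is an integer $k_1=x^4/6+O(x^2)$ at which the increment lies in $[0,2/x^2)$ modulo $2$. The $\lceil2x\rceil$ increments starting with this one, reduced modulo $2$, are each at most $5/x$, and their sum exceeds $2$. Hence for some $k=x^4/6+O(x^2)$ we have $g(k)=2j+\theta$, with $j$ an integer and $0\le\theta\le5/x$.

Put $N:=k+2j=k^2/x^2-\theta$. Then $N\equiv k\pmod2$, $N^{-1/2}=6x^{-3}+O(x^{-5})$, and
\[
0\le k-x\sqrt N=\frac{x\theta}{k/x+\sqrt N}=O(x^{-3}).
\]
Thus $M^=(x)\ge\P(T_N\ge k)$, and Lemma~\ref{lem:binom} gives the result.
\end{proof}

\section{Proof of Lemma~\ref{lem:lattice}}

By \eqref{eq:extremal} and Lemma~\ref{lem:lower}, $R\ge(3+o(1))/y$. So \eqref{eq:R1} implies $v\to0$, and then \eqref{eq:R2} gives
\[
3+o(1)\le yv-(1+o(1))(yv)^2/12 .
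\]
Therefore $yv\to6$, that is, $v\sim6/x^2$ and $\alpha\sim6/x^3$. By \eqref{eq:v}, $u_i^2\th^2u_i\le y\th^2v\to0$. Hence $\max u_i\to0$, and \eqref{eq:v} yields
\begin{equation}\label{eq:q}
\sum a_i^4\sim\alpha^2 .
\end{equation}

Now apply Lemma~\ref{lem:smooth} with $w=0.9v$, so that $\gamma=0.9\alpha$, and substitute $t=\pi\xi/\gamma$. For $|t|\le x$, inequality \eqref{eq:K} and Lemma~\ref{lem:jensen} give
\[
\frac\gamma\pi K_w\Big(\frac{\gamma t}\pi\Big)\le\frac{(1+O(x^{-4}))\,e^w}{2\pi\sqrt{y+t^2}},\qquad F(t)\ge(1-O(x^{-4}))\,t^2 .
\]
On the whole range $|t|\le\pi/(2\gamma)$ they give $\gamma K_w=O(1)$ and
\begin{equation}\label{eq:Fc}
F(t)\ge ct^2 .
\end{equation}
So the range $|\xi|\le\frac12$ contributes at most $(1+O(x^{-4}))e^wA/\sqrt{2\pi}$ to the integral in \eqref{eq:smooth}. By Lemmas~\ref{lem:jensen} and~\ref{lem:gauss}, its contribution to the right-hand side of \eqref{eq:smooth} is at most
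\[
\G(x)\exp\{w-y\psi(v)+O(x^{-4})\}=\G(x)\Big(1+\frac{2.4+o(1)}{x^2}\Big).
\]
By Lemma~\ref{lem:lower}, the range $|\xi|>\frac12$ must therefore contribute at least $\G(x)/(2x^2)$. On that range $K_w=O(1)$. Also $e^{-\la x}f(\la)=O(x\G(x))$ and $\gamma\asymp x^{-3}$. It follows that
\begin{equation}\label{eq:res}
\int_{\pi/(2\gamma)}^{\pi/\gamma}e^{-F(t)/2}\,dt\ge c .
\end{equation}

Let $t_0$ minimize $F$ on the interval of integration. The function $\sqrt F$ is even and subadditive, so $F(t-t_0)\le4F(t)$ on this interval. By \eqref{eq:Fc},
\[
F(t)\ge\tfrac12F(t_0)+\tfrac18F(t-t_0)\ge\tfrac12F(t_0)+c(t-t_0)^2
\]
there. Thus \eqref{eq:res} implies $F(t_0)=O(1)$.

Let $h_0:=\pi/t_0\in[\gamma,2\gamma]$. Write $a_i/h_0=m_i+\de_i'$, with integers $m_i\ge0$ and $|\de_i'|\le\frac12$. Since $F(t_0)=O(1)$ and $\max u_i\to0$, we have $\sum\de_i'^2=O(1)$. By the triangle inequalities in $\ell^2$ and $\ell^4$, and by \eqref{eq:q},
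\[
N=\sum m_i^2\sim h_0^{-2}\asymp x^6,\qquad
\frac1N\sum m_i^4\sim\frac{\alpha^2}{h_0^2}\le\frac1{0.81}<\frac54 .
\]
Finally, put
\[
\epsilon:=\frac1N\sum m_i\de_i'=O(N^{-1/2}),\qquad h:=(1+\epsilon)h_0,\qquad\de_i:=\frac{\de_i'-\epsilon m_i}{1+\epsilon}.
\]
Then $a_i=h(m_i+\de_i)$. All the conditions \eqref{eq:lattice} hold, because $\max m_i=O(N^{1/4})$.\qed

\section{Proof of Lemma~\ref{lem:rigid}}

Introduce
\[
\tau:=\frac x{\sqrt N}\asymp x^{-2},\qquad\Pi:=2\tau\G(x),\qquad\Delta:=\sum(m_i^4-m_i^2)\le\frac N4 .
\]
Since $m^4-m^2\ge3m^2$ for $m\ge2$, at least $11N/12$ of the $m_i$ equal $1$. Also $\tau\max m_i=O(x^{-1/2})$.

Pass to a subsequence along which $\sigma\to\sigma_\infty$, $\eta\to\eta_\infty$, and either $\sigma=0$ throughout or $\sigma>0$ throughout. In the latter case $\E(D/\sigma)^4\le3$, so we may assume that $D/\sigma$ converges in distribution to a symmetric $Y$ with $\E Y^2=1$. Let $V:=\sigma_\infty Y$ in this case, and $V:=0$ in the former one, where we set $e^{-c/\sigma^2}:=0$. In the next three statements, $l$ is an integer of the parity of $N$.

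\begin{subl}\label{sub:local}
If $l=x\sqrt N+O(1)$, then $\P(L=l)\sim\Pi$. If also $\sigma>0$, then the conditional law of $D/\sigma$ given $L=l$ converges to the law of $Y$.
\end{subl}

\begin{subl}\label{sub:tail}
For all $l$ and all $r>0$,
\[
\P(L=l,\ |D|\ge r)\le C\,\Pi\,e^{\tau(x\sqrt N-l)}e^{-cr^2/\sigma^2}.
\]
\end{subl}

\begin{subl}\label{sub:integer}
If $l=x\sqrt N+O(1)$, then
\[
\P(L\ge l)=\P(T_N\ge l)-(1+o(1))\,\frac{\Delta\tau^4}{12}\,\G(x).
\]
\end{subl}

By \eqref{eq:xh}, $k-x\sqrt N=\eta+O(x^{-2})$. Sublemma~\ref{sub:integer}, Lemma~\ref{lem:binom}, and the inequality $\tau-x^2\tau^2/12\le3/x^2$ give
\[
\P(L\ge k)\le\G(x)\big(1+3/x^2-\tau\eta+O(x^{-4})\big).
\]
Comparing this with \eqref{eq:extremal} and Lemma~\ref{lem:lower}, we obtain
\begin{equation}\label{eq:need}
\frac{\P(S_n\ge x)-\P(L\ge k)}\Pi\ge\frac\eta2-O(x^{-2}).
\end{equation}
The numerator on the left equals
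\[
\sum_{j\ge1}\P(L=k-2j,\ D+\eta\ge2j)-\sum_{j\ge0}\P(L=k+2j,\ D+\eta<-2j).
\]
After division by $\Pi$, the terms of the first series are dominated by $Ce^{-cj^2}$, by Sublemma~\ref{sub:tail}. Put $U:=(V+\eta_\infty)/2$. By Sublemma~\ref{sub:local}, the portmanteau theorem, and Fatou's lemma, the upper limit of the left-hand side of \eqref{eq:need} is at most
\[
\sum_{j\ge1}\P(U\ge j)-\sum_{j\ge0}\P(U<-j)=\E\lfloor U\rfloor .
\]
The right-hand side of \eqref{eq:need} tends to $\eta_\infty/2=\E U$. So $U$ is almost surely an integer, whence $|\E e^{\pi\im V}|=1$. On the other hand, $|\de_i|\le\frac23$ implies
\[
|\E e^{\pi\im D}|=\prod|\cos\pi\de_i|\le e^{-c\sigma^2}.
\]
Thus $\sigma_\infty=0$. Then $\eta_\infty/2=U$ is an integer, and so $\eta_\infty=0$.

Next we find the rate of this convergence. By Sublemma~\ref{sub:tail},
\begin{equation}\label{eq:PG}
\P(G)\le\sum_{j\ge1}\P(L=k-2j,\ D\ge j)\le C\,\Pi\,e^{-c/\sigma^2}.
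\end{equation}
So \eqref{eq:GB} and \eqref{eq:need} yield
\begin{equation}\label{eq:rate}
\frac\eta2+\frac{\P(B)}\Pi\le C\big(x^{-2}+e^{-c/\sigma^2}\big).
\end{equation}
In particular, $\P(D<-\eta\mid L=k)\to0$. It follows that eventually $\eta\ge\sigma/2$. This is obvious if $\sigma=0$, and otherwise it follows from Sublemma~\ref{sub:local}, because $\P(Y<-\frac12)>0$. Since $\sigma\to0$, the term $e^{-c/\sigma^2}$ in \eqref{eq:rate} can now be absorbed into the left-hand side, and we get
\[
0\le\sigma/2\le\eta=O(x^{-2}).
\]

Finally, $\eta\ge0$ and \eqref{eq:xh} imply $k\ge x\sqrt N$, so that $\P(T_N\ge k)\le M^=(x)$. If some $m_i\ge2$, then $\Delta\ge12$. In that case \eqref{eq:GB}, Sublemma~\ref{sub:integer}, and \eqref{eq:PG} give
\[
\P(S_n\ge x)\le M^=(x)-cx^{-8}\G(x)+Ce^{-cx^4}\G(x)<M^=(x),
\]
contrary to \eqref{eq:extremal}. This proves Lemma~\ref{lem:rigid}, given the sublemmas.

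\medskip
To prove them, let $\tP$ be the probability measure with density $e^{\tau L}/\E e^{\tau L}$. Under $\tP$ the $\vp_i$ are independent, with means $p_i:=\th(\tau m_i)$, and $\max p_i\to0$. By \eqref{eq:lattice} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:means}
\begin{gathered}
\tE L=x\sqrt N+O(\tau^3N)=x\sqrt N+O(1),\\
|\tE D|=\Big|\sum\de_i(p_i-\tau m_i)\Big|\le\sigma\tau^3\Big(\sum m_i^6\Big)^{1/2}=O(\sigma x^{-3/2}).
\end{gathered}
\end{equation}
Also $\ln\E e^{\tau L}=x^2/2+O(\tau^4N)=x^2/2+o(1)$. So, uniformly over all $l$ and all events $E\subseteq\{L=l\}$,
\begin{equation}\label{eq:tilt}
\P(E)=(1+o(1))\,\Pi\,e^{\tau(x\sqrt N-l)}\,\tfrac12\sqrt{2\pi N}\;\tP(E).
\end{equation}
We shall also use the bound
\begin{equation}\label{eq:cf}
|\tE e^{\im r\vp_i}|=\big(1-(1-p_i^2)\sin^2r\big)^{1/2}\le e^{-\frac13\sin^2r}.
\end{equation}

\begin{proof}[Proof of Sublemma~\ref{sub:local}]
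Fix a real $s$; if $\sigma=0$, take $s=0$ and omit the terms containing $\sigma$. By Fourier inversion,
\[
\tfrac12\sqrt{2\pi N}\;\tE e^{\im sD/\sigma}\mathbf 1\{L=l\}=\frac1{\sqrt{2\pi}}\int_{|t|\le\pi\sqrt N/2}\chi(t)\,dt,
\]
where $\chi(t):=\tE e^{\im t(L-l)/\sqrt N+\im sD/\sigma}$. Put $b_i:=tm_i/\sqrt N$ and $d_i:=s\de_i/\sigma$. Then $\sum b_i^2=t^2$, $\sum d_i^2=s^2$, and $\sum b_id_i=0$.

Apply \eqref{eq:cf} to the indices with $m_i=1$, and use $\sin^2(b+d)\ge\frac12\sin^2b-d^2$. This gives $|\chi(t)|\le e^{s^2/3-ct^2}$ on the range of integration.

Now fix $t\ne0$. For bounded $r$ one has $\tE e^{\im r(\vp_i-p_i)}=\cos r+O(p_ir^2)$. Hence, by \eqref{eq:means},
\[
\chi(t)=\prod\cos(b_i+d_i)+o(1).
\]
Let $\epsilon:=\max|b_i|^{1/3}\to0$. At most $s^2/\epsilon^2$ indices have $|d_i|>\epsilon$, and the sum of $|b_i|$ over them is at most $s^2\epsilon$. So $b_i$ may be deleted from those factors. Over the remaining indices, $\sum b_i^2=t^2+o(1)$ and $\sum b_id_i=o(1)$. Using $\ln\cos r=-r^2/2+O(r^4)$ for these indices, we obtain
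\[
\chi(t)=e^{-t^2/2}\prod\cos d_i+o(1)\longrightarrow e^{-t^2/2}\,\E e^{\im sY}.
\]
By dominated convergence and \eqref{eq:tilt}, the case $s=0$ gives $\P(L=l)\sim\Pi$. The general case gives the second assertion, since $\P$ and $\tP$ induce the same conditional law on $\{L=l\}$.
\end{proof}

\begin{proof}[Proof of Sublemma~\ref{sub:tail}]
We may assume $\sigma>0$. Split the indices into two sets, each containing at least $N/3$ indices with $m_i=1$, and split $D=D_1+D_2$ accordingly. Conditionally on the signs in either set, the $\tP$-probability of $\{L=l\}$ is at most $C/\sqrt N$, by the usual bound on binomial probabilities. In view of \eqref{eq:tilt}, this settles the case $r<2\sigma$.

If $|D|\ge r\ge2\sigma$, then by \eqref{eq:means} $|D_j-\tE D_j|\ge r/4$ for $j=1$ or $j=2$. By Hoeffding's inequality, each of these two events has $\tP$-probability at most $2e^{-r^2/(32\sigma^2)}$. Condition on the signs that determine $D_j$, and use \eqref{eq:tilt} again.
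\end{proof}

\begin{proof}[Proof of Sublemma~\ref{sub:integer}]
If $\Delta=0$, then $L$ and $T_N$ have the same law. Let $\Delta>0$, and put $\zeta:=(x+\im t)/\sqrt N$. Summing the inversion formula over $l,l+2,\dots$, we get
\[
\P(L\ge l)-\P(T_N\ge l)=\frac1{\pi\sqrt N}\int_{|t|\le\pi\sqrt N/2}\big(\E e^{\zeta L}-\ch^N\zeta\big)\frac{e^{-\zeta l}}{1-e^{-2\zeta}}\,dt .
\]
By \eqref{eq:cf}, both $|\E e^{\zeta L}|$ and $|\ch^N\zeta|$ are at most $e^{x^2/2-ct^2}$. Also $|1-e^{-2\zeta}|\ge\tau$. So the range $|t|>\sqrt x$ contributes $O(e^{-x^2/2-cx})=o(\tau^4\G(x))$.

Uniformly for $|t|\le\sqrt x$, we have $\zeta=\tau(1+o(1))$ and $|\zeta|\max m_i\to0$. Hence
\[
\sum_{i\colon m_i\ge2}\big(\ln\ch(m_i\zeta)-m_i^2\ln\ch\zeta\big)=-(1+o(1))\frac{\Delta\tau^4}{12},
\]
and this quantity is $O(x^{-2})$. Therefore
\[
\E e^{\zeta L}-\ch^N\zeta=-(1+o(1))\frac{\Delta\tau^4}{12}\ch^N\zeta .
\]
On the same range,
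\[
\frac{e^{-\zeta l}\ch^N\zeta}{1-e^{-2\zeta}}=(1+o(1))\,\frac{\sqrt N}{2x}\,e^{-x^2/2-t^2/2}.
\]
Integrating in $t$ and using $\G(x)\sim\varphi(x)/x$ completes the proof.
\end{proof}

\section{Proof of Lemma~\ref{lem:last}}\label{sec:last}

Let $I:=\{i\colon m_i=1\}$. Here $|I|=N$ and $L=\sum_{i\in I}\vp_i$, and $\sum_{i\in I}\de_i=0$ by \eqref{eq:lattice}. For $p>0$ put
\[
\Lambda(p):=\ln\E e^{\pm pD}=\sum\ln\ch(p\de_i).
\]
Suppose that $G\ne\emptyset$. On $G$ one has $D\ge2-\eta\ge1$, and so $\sum|\de_i|\ge1$. The ratio $\Lambda(p)/p$ tends to $0$ as $p\to0$ and to $\sum|\de_i|$ as $p\to\infty$. So we can choose $p$ with $\Lambda(p)=p/10$. Since $\Lambda(p)\le p^2\sigma^2/2$,
\begin{equation}\label{eq:p}
p\ge\frac1{5\sigma^2}\ge cx^4,\qquad\text{and}\qquad\P(G)\le\P(D\ge1)\le e^{-0.9p}.
\end{equation}

The conditional law of $(\vp_i)_{i\in I}$ given $L=k$ can be generated as follows. Take a uniformly random ordering $i_1,\dots,i_N$ of $I$. Give the sign $+$ to the first $k$ indices. Group the others into $(N-k)/2$ consecutive pairs, and independently give each pair the signs $(+,-)$ or $(-,+)$ with equal probabilities. Average $e^{-pD}$ over the signs first, and then apply Jensen's inequality to the ordering. Since $\E\de_{i_1}=0$, this gives
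\[
\ln\E(e^{-pD}\mid L=k)\ge\sum_{i\notin I}\ln\ch(p\de_i)+\frac{N-k}2\,\E\ln\ch\big(p(\de_{i_1}-\de_{i_2})\big).
\]
Given $i_1$, the mean of $\de_{i_1}-\de_{i_2}$ is $\de_{i_1}N/(N-1)$. By convexity, the last expectation is therefore at least $\frac1N\sum_{i\in I}\ln\ch(p\de_i)$. As $k/N\to0$, we conclude that
\[
\E(e^{-pD}\mid L=k)\ge e^{\Lambda(p)/3}=e^{p/30}.
\]

On $\{L=k\}\setminus B$ one has $e^{-pD}\le e^{p\eta}$. By the Cauchy--Schwarz inequality and the bound $\Lambda(2p)\le4\Lambda(p)$,
\[
\P(L=k)\big(e^{p/30}-e^{p\eta}\big)\le\E e^{-pD}\mathbf 1_B\le\P(B)^{1/2}e^{p/5}.
\]
Since $\eta\to0$ and $p\to\infty$, the difference in parentheses exceeds $1$. By Sublemma~\ref{sub:local}, $\P(L=k)\ge e^{-x^2}$. Hence, in view of \eqref{eq:p},
\[
\P(B)\ge e^{-2x^2-0.4p}>e^{-0.9p}\ge\P(G).
\]
This completes the proof.\qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{BCV} J.-B. Baillon, R. Cominetti, and J. Vaisman. A sharp uniform bound for the distribution of sums of Bernoulli trials. \emph{Combin. Probab. Comput.}, 25:352--361, 2016.

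\bibitem{BD} V. K. Bentkus and D. Dzindzalieta. A tight Gaussian bound for weighted sums of Rademacher random variables. \emph{Bernoulli}, 21:1231--1237, 2015.

\bibitem{BGH} S. G. Bobkov, F. G\"otze, and C. Houdr\'e. On Gaussian and Bernoulli covariance representations. \emph{Bernoulli}, 7:439--451, 2001.

\bibitem{eaton} M. L. Eaton. A probability inequality for linear combinations of bounded random variables. \emph{Ann. Statist.}, 2:609--614, 1974.

\bibitem{edelman} D. Edelman. Worst-case nonparametric bounds for the Student T-statistic. arXiv:2508.13226, 2025.

\bibitem{efron} B. Efron. Student's $t$-test under symmetry conditions. \emph{J. Amer. Statist. Assoc.}, 64:1278--1302, 1969.

\bibitem{GV} S. W. Graham and J. D. Vaaler. A class of extremal functions for the Fourier transform. \emph{Trans. Amer. Math. Soc.}, 265:283--302, 1981.

\bibitem{halasz} G. Hal\'asz. Estimates for the concentration function of combinatorial number theory and probability. \emph{Period. Math. Hungar.}, 8:197--211, 1977.

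\bibitem{HC} H. He and G. Cheng. The Berry--Esseen constant conjecture is eventually true. arXiv:2609.06358, 2026.

\bibitem{hoeff} W. Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{KK} N. Keller and O. Klein. Proof of Tomaszewski's conjecture on randomly signed sums. \emph{Adv. Math.}, 407:108558, 2022. arXiv:2006.16834.

\bibitem{MS} S. J. Montgomery-Smith. The distribution of Rademacher sums. \emph{Proc. Amer. Math. Soc.}, 109:517--522, 1990.

\bibitem{pin94} I. Pinelis. Extremal probabilistic problems and Hotelling's $T^2$ test under a symmetry condition. \emph{Ann. Statist.}, 22:357--368, 1994.

\bibitem{pin07} I. Pinelis. Toward the best constant factor for the Rademacher-Gaussian tail comparison. \emph{ESAIM Probab. Stat.}, 11:412--426, 2007.

\bibitem{pin12} I. Pinelis. An asymptotically Gaussian bound on the Rademacher tails. \emph{Electron. J. Probab.}, 17(35):1--22, 2012. arXiv:1007.2137.

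\bibitem{pin15} I. Pinelis. On the supremum of the tails of normalized sums of independent Rademacher random variables. \emph{Statist. Probab. Lett.}, 99:131--134, 2015. arXiv:1204.1761.

\bibitem{prawitz} H. Prawitz. Limits for a distribution, if the characteristic function is given in a finite domain. \emph{Skand. Aktuarietidskr.}, 138--154, 1972.

\bibitem{RV} M. Rudelson and R. Vershynin. The Littlewood--Offord problem and invertibility of random matrices. \emph{Adv. Math.}, 218:600--633, 2008.

\bibitem{zhubr} A. V. Zhubr. On one extremal problem for $N$-cube, 2012; as described in \cite{pin15}.

\end{thebibliography}
}

\end{document}
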